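# GRAVITY AND SIGNATURE CHANGE WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The variational treatment of signature change in proper "time" leads to Einstein's equations with the Darmois junction conditions. We show that, when the Euclidean region is compact, the vacuum equations reduce to a boundary value problem whose free datum is the conformal geometry of the junction. This problem is elliptic precisely when the extrinsic curvature is invertible. For positive cosmological constant we prove existence and local uniqueness for an open set of conformal geometries on the 3-sphere. This gives an infinite-dimensional family of future complete signature-changing spacetimes, arbitrarily close to de Sitter space, which need be neither symmetric nor analytic.

## 1. INTRODUCTION

A spacetime undergoes *weak signature change* at a hypersurface $\Sigma$ if $\Sigma$ separates a Euclidean (positive-definite) region from a Lorentzian one, and the induced metric $h$ and extrinsic curvature $K$ have the same limits from both sides. These are the Darmois conditions. The change is *strong* if, in addition, $K=0$.

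Dray, Ellis, Hellaby and Manogue [1] argued that proper "time" should be used as a coordinate across $\Sigma$. The Einstein–Hilbert action can then be varied in the usual way, and its stationary points are the piecewise Einstein metrics with weak signature change [1–3]. This identifies the field equations, but does not show that they can be solved.

The difficulty is that the Cauchy problem is ill posed on the Euclidean side. To our knowledge, previous solutions either have a large symmetry group or come from the Cauchy–Kovalevskaya theorem. The latter are analytic and are constructed only near $\Sigma$. Kriele [4], who proved such a theorem for weak signature change, expected analyticity to be unavoidable.

To fix notation, we write the metric near $\Sigma=\{\tau=0\}$ as
$$ds^2=-{\rm sgn}(\tau)\,d\tau^2+h(\tau),\qquad K=\tfrac12\partial_\tau h .\tag{1}$$
The basic example, with $h_0$ the unit metric on $S^3$, is
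$$h(\tau)=\cos^2\!\tau\;h_0\quad(-\pi/2\le\tau\le0),\qquad h(\tau)=\cosh^2\!\tau\;h_0\quad(\tau\ge0).\tag{2}$$
It joins the round hemisphere, whose metric we call $g_0$, to half of de Sitter space.

We show here that the equations of [1] are locally well posed, without symmetry or analyticity, on an open set of data. The key observation is that the Darmois conditions force the gravitational momentum at $\Sigma$ to be semidefinite, which is very nearly the condition for ellipticity. The example (2) has zero momentum and is completely degenerate, so the solutions near it require a rescaling argument.

## 2. PHYSICS

### a) Caps

Let $R$ be the scalar curvature of $h$, let a dot denote full contraction, and put
$$P=({\rm tr}K)\,h-K,\qquad Q=P\cdot K=({\rm tr}K)^2-|K|^2 .$$
The constraints for ${\rm Ric}=\Lambda g$ in four dimensions are ${\rm div}P=0$ and
$$R-Q=2\Lambda\ \ \hbox{(Euclidean)},\qquad R+Q=2\Lambda\ \ \hbox{(Lorentzian)}.\tag{3}$$
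Weak signature change therefore requires $Q=0$ and $R=2\Lambda$ (compare [4,5]).

Define a *cap* to be a Euclidean metric on a compact 4-manifold $M$, smooth up to the boundary $\Sigma$, such that
$${\rm Ric}=\Lambda g\ \hbox{ in }M,\qquad Q=0\ \hbox{ on }\Sigma .\tag{4}$$
The boundary data $(h,K)$ of a cap satisfy the Lorentzian constraints, and so have a unique maximal future Cauchy development [6]. Joining the two regions in Gaussian coordinates gives a metric (1) in which $h(\tau)$ is $C^1$ and smooth on each side. This is a stationary point of the action of [1], with a cosmological term. It therefore suffices to construct caps.

Suppose $Q=0$ at a point, and let $\kappa_i$ be the eigenvalues of $K$. Then $({\rm tr}K)^2=\sum\kappa_i^2$, so $|\kappa_i|\le|{\rm tr}K|$ and $P$ is semidefinite. It has a zero eigenvalue exactly when $K$ has rank at most one. Rank two is incompatible with $Q=0$. Hence
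$$P\hbox{ is definite}\iff\det K\ne0 .\tag{5}$$

Except in Theorem 1 and its proof, we take $\Lambda=3$.

### b) Homogeneous caps

Smooth metrics of the form $-t\,dt^2+h(t)$ solve the vacuum equations only if $K=0$ [7]. That condition is known to be rigid near (2). A cap with $K=0$ doubles to a closed Einstein manifold [8], which is smooth in harmonic coordinates, and a closed Einstein 4-manifold with strictly $\frac14$-pinched positive curvature has constant curvature [9]. Thus the only such cap $C^2$-close to $g_0$ is the hemisphere.

For examples with $K\neq0$, let $e_i$ be a left-invariant orthonormal frame on $(S^3,h_0)$, with dual frame $e^i$. Define the Berger metrics
$$b_x=(e^1)^2+(e^2)^2+x\,(e^3)^2 .$$
The scalar curvature of $b_x$ is $8-2x$. The conformal class $[b_x]$ can therefore bound a cap only if $x<4$.

This condition is also sufficient. The Taub–NUT–de Sitter metric, in the positive curvature version of Pedersen's coordinates [10], is
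$$\frac{4}{(1+\rho^2)^2}\left[\frac{1+\mu\rho^2}{1-\mu\rho^4}\,d\rho^2+\rho^2(1+\mu\rho^2)\big((e^1)^2+(e^2)^2\big)+\rho^2\,\frac{1-\mu\rho^4}{1+\mu\rho^2}\,(e^3)^2\right].\tag{6}$$
It satisfies ${\rm Ric}=3g$ and is analytic at the origin of $\mathbb R^4$. For $0<w<4$, let $g_w$ be this metric on the ball $\rho^2\le y$, where
$$\mu=\frac{(1-w)(4-w)^2}{6w^2(w+2)},\qquad y=\frac{w(w+2)}{4-w}.$$
With $N=w^2+w+4$, one finds
$$1+y=\frac{N}{4-w},\qquad 1+\mu y=\frac N{6w},\qquad 1-\mu y^2=\frac N6 .$$
These are positive, so $g_w$ is regular on the whole ball. Its boundary metric is
$$h_w=\frac{4-x}{3}\,b_x,\qquad x=\frac{6w^2}{N}.\tag{7}$$
At the boundary, applying $\rho\,\partial_\rho$ to the logarithms of the three scale factors gives $4(1-w)N^{-1}(2,2,-1)$. In an orthonormal frame, then,
$$K=(1-w)\,c(w)\,{\rm diag}(2,2,-1)\tag{8}$$
with $c$ positive and analytic. Hence $Q=0$, and $g_w$ is a cap. The parameter $x$ increases from $0$ to $4$ with $w$, and $w=x=1$ is the hemisphere.

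### c) Inhomogeneous caps

For a symmetric tensor $\gamma$ and a vector field $X$ on $M$, put
$$\beta\gamma=-{\rm div}\,\gamma+\tfrac12\,d\,{\rm tr}\,\gamma,\qquad DX=\beta({\cal L}_Xg)=\nabla^*\nabla X-{\rm Ric}(X).$$
A metric $g$ is in *Bianchi gauge* relative to $\hat g$ if $\beta_{\hat g}\,g=0$. We call a cap *nondegenerate* if:

- $\det K$ vanishes nowhere;
- $D$ has no kernel under Dirichlet conditions;
- no nonzero solution of the linearized Einstein equations with $\beta\gamma=0$ preserves both $[h]$ and $Q$ to first order.

We will use the nonlinear stability of de Sitter space [11]. It states that, for $k$ large enough, smooth Lorentzian vacuum data sufficiently $C^k\times C^{k-1}$-close to $(h_0,0)$ have a causally geodesically complete development with smooth conformal infinity. Fix such a $k\ge3$, and fix $0<\alpha<1$.

**Theorem 1.** *Let $\hat g$ be a cap, with any topology and any $\Lambda$. In Bianchi gauge, the problem (4) with $[h]$ prescribed is elliptic at $\hat g$ if and only if $\det K$ vanishes nowhere, and its index is then zero.*

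*If $\hat g$ is nondegenerate, every smooth conformal class sufficiently $C^{k,\alpha}$-close to its boundary class bounds exactly one cap near $\hat g$ in Bianchi gauge. This cap depends smoothly on the class.*

The next two theorems supply nondegenerate caps.

**Theorem 2.** *There is a $\delta>0$ with the following property. Let $A$ be any left-invariant tracefree symmetric tensor on $S^3$ with $|A|^2=6$. Let $s$ be any smooth tracefree symmetric tensor with $\|s-A\|_{C^{k+2}}<\delta$, and let $0<\epsilon<\delta$. Then $[h_0+\epsilon s]$ bounds a nondegenerate cap on the 4-ball.*

*Up to diffeomorphism, the cap is within $O(\epsilon)$ of $g_0$ in $C^{k,\alpha}$. The Lorentzian region attached to it is future causally geodesically complete and has a smooth future conformal infinity.*

**Theorem 3.** *The cap $g_w$ is nondegenerate for all $w$ outside a set with no accumulation point in $(0,4)$. Thus, apart from a discrete set of values of $x$, if $[b_x]$ bounds a cap at all, then so does every nearby smooth conformal class.*

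The classes in Theorem 2 form an open set, which contains every non-round left-invariant class near $[h_0]$. Generic members have no conformal Killing fields [12], so the corresponding signature-changing spacetimes have no continuous symmetry.

This open set also contains classes which are not analytic in any coordinates. To see this, note that a class with nowhere vanishing Cotton tensor has a unique representative in which that tensor has unit norm. Let $I$ be the scalar curvature of this representative. For $[b_x]$ with $0<x<1$, it is a number $I(x)$ which is analytic in $x$ and diverges as $x\to1$. Hence $I(x)$ is constant on no interval.

Now fix $x$ slightly less than $1$. Replace it in $b_x$ by a nearby smooth function which takes constant values $x_1,x_2$ on two open sets, with $I(x_1)\ne I(x_2)$. Theorem 2 applies to the resulting class. Its invariant $I$ is constant on an open set but not on $S^3$, so no metric in the class is analytic.

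## 3. MATHEMATICS

A prime denotes linearization in the direction $\gamma$. We write $\gamma^T$ for the pullback of $\gamma$ to $\Sigma$, and ${}^\circ$ for the tracefree part.

### a) Ellipticity

We use the gauge reduction of [13]. Given an Einstein metric $\hat g$, define
$$E(g)={\rm Ric}(g)-\Lambda g+\tfrac12{\cal L}_Vg,\qquad V=\beta_{\hat g}\,g .$$
Its linearization $L$ at $\hat g$ is $\frac12\nabla^*\nabla$ plus terms of order zero. The Bianchi identity gives
$$\beta_gE(g)=\tfrac12D_gV,\qquad \beta L\gamma=\tfrac12D(\beta\gamma).\tag{9}$$
Suppose $D$ has no Dirichlet kernel at $\hat g$, and hence none for $g$ near $\hat g$. Then $E(g)=0$ and $V|_\Sigma=0$ imply $V=0$, so $g$ is Einstein and in Bianchi gauge. The same implication holds for the linearized equations.

This hypothesis holds for the hemisphere. Its first scalar Dirichlet eigenvalue is $4$, so for $X$ vanishing on $\Sigma$,
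$$\int X\cdot DX\ \ge\ \int\big(|\nabla|X||^2-3|X|^2\big)\ \ge\ \int|X|^2 .\tag{10}$$

**Lemma 1.** *Let $P_*$ be a smooth symmetric tensor on $\Sigma$. The boundary value problem*
$$\gamma\mapsto\big(L\gamma,\ \ \beta\gamma|_\Sigma,\ \ (\gamma^T)^\circ,\ \ P_*\cdot K'+\hbox{terms of order zero}\big)\tag{11}$$
*is elliptic if and only if $P_*$ is everywhere definite. It is then Fredholm of index zero from $C^{k,\alpha}$ to $C^{k-2,\alpha}\times C^{k-1,\alpha}\times C^{k,\alpha}\times C^{k-1,\alpha}$.*

*Proof.* There are $4+5+1$ boundary conditions for ten unknowns. We check the complementing condition for $L+\lambda/2$, with $\lambda\ge0$. After freezing coefficients, the decaying solutions on the half-space $\tau<0$, with tangential coordinates $z$, are
$$\gamma_{ab}=c_{ab}\,e^{i\xi\cdot z+\omega\tau},\qquad\omega=\sqrt{|\xi|^2+\lambda}>0 .$$
The tracefree condition gives $c_{ij}=u\,\delta_{ij}$. Put $p=c_{00}+u$. The tangential and normal components of $\beta\gamma=0$ give, in turn,
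$$c_{0j}=\frac{ip\,\xi_j}{2\omega},\qquad u=\frac{p\lambda}{4\omega^2}.$$
The principal part of $K'_{ij}$ is $\frac12(\partial_0\gamma_{ij}-\partial_i\gamma_{0j}-\partial_j\gamma_{0i})$. The last boundary condition therefore reads
$$\frac p{2\omega}\Big(P_*(\xi,\xi)+\frac\lambda4\,{\rm tr}P_*\Big)=0 .$$

For $\lambda=0$, this forces $p=0$, and hence $c_{ab}=0$, for every $\xi\ne0$ exactly when $P_*$ is definite. Ellipticity gives the Fredholm property and regularity [14].

If $P_*$ is definite, the same conclusion holds for all $(\xi,\lambda)\neq0$ with $\lambda\ge0$. The problem is thus elliptic with parameter, and so is invertible for large $\lambda$ [15]. The term in $\lambda$ is compact, so the index is zero. ∎

*Proof of Theorem 1.* Let $\hat h$ be the boundary metric of $\hat g$, and take traces with it. Every nearby class is $[\hat h+s]$ for a unique small tracefree $s$. Consider
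$$E(g)=0,\qquad \beta_{\hat g}\,g|_\Sigma=0,\qquad h^\circ=\tfrac13({\rm tr}\,h)\,s,\qquad Q=0 .\tag{12}$$
The variation $Q'$ equals $2P\cdot K'$ plus terms algebraic in $\gamma^T$ and quadratic in $K$. The linearization of (12) at $g=\hat g$, $s=0$ is therefore (11) with $P_*=2P$. The first assertion follows from Lemma 1 and (5).

If $\hat g$ is nondegenerate, (9) shows that the linearization is injective, and hence invertible. The implicit function theorem gives a locally unique solution of (12), depending smoothly on $s$. It is smooth when $s$ is, by regularity for nonlinear elliptic boundary value problems [14]. By (9), it is a cap in Bianchi gauge. ∎

### b) Perturbations of the hemisphere

Write $g_0=d\theta^2+\sin^2\!\theta\,h_0$, with $0\le\theta\le\pi/2$. We abbreviate "tracefree and divergence-free on $(S^3,h_0)$" to TT.

**Lemma 2.** *Let $\gamma$ be a smooth solution of the linearized Einstein equations on the hemisphere.*

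*(i) $R'=0$, and $K'=S+\nabla^2f+fh_0$ for some TT tensor $S$ and some function $f$.*

*(ii) If $B$ is TT and $\nabla^*\nabla B=(n^2-3)B$ with $n>0$, then*
$$\int_\Sigma K'\cdot B=\frac{n^2-1}{2n}\int_\Sigma\gamma^T\cdot B .$$

*(iii) If $\gamma^T=0$, $K'=0$ and $\beta\gamma=0$, then $\gamma=0$.*

*Proof.* (i) The background has $K=0$, so the linearized constraints are $R'=0$ and ${\rm div}K'=d\,{\rm tr}K'$. By York's decomposition [16],
$$K'=S+{\cal L}_Yh_0+\nabla^2f+\tilde fh_0,\qquad{\rm div}\,Y=0 .$$
The momentum constraint becomes ${\rm div}\,{\cal L}_Yh_0+2\,d(f-\tilde f)=0$. The first term is coclosed and the second is exact, so both vanish. Pairing the first with $Y$ gives ${\cal L}_Yh_0=0$. Adding a constant to $f$ gives $f=\tilde f$.

(ii) By integrating along radial geodesics, choose a vector field $X$ away from the pole, vanishing on $\Sigma$, such that
$$\gamma-{\cal L}_Xg_0=\sin^2\!\theta\;q(\theta)$$
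is purely tangential. At the equator, $q=\gamma^T$ and $\partial_\theta q=2K'$. The tangential field equations are
$$\partial_\theta^2q+3\cot\theta\,\partial_\theta q+\cot\theta\,({\rm tr}\,\partial_\theta q)\,h_0=\frac{2}{\sin^2\theta}\big({\rm Ric}'_{h_0}q-2q\big).\tag{13}$$
Consequently $F(\theta)=\int_{S^3}q\cdot B$ satisfies
$$\partial_\theta^2F+3\cot\theta\,\partial_\theta F=\frac{n^2-1}{\sin^2\theta}\,F .$$
With $\rho=\tan(\theta/2)$, one solution is
$$F_n=\frac{\rho^{\,n-1}\big((n+1)+(n-1)\rho^2\big)}{2n}.\tag{14}$$
A second, obtained by $\rho\to1/\rho$, is unbounded at the pole.

The tangential part of ${\cal L}_Xg_0$ is a Lie derivative of $h_0$ plus a multiple of $h_0$, so it is $L^2$-orthogonal to $B$. Since $\gamma$ is bounded, so is $F$, and $F$ is a multiple of $F_n$. At the equator $F_n=1$ and $\partial_\theta F_n=(n^2-1)/n$, which proves (ii).

(iii) Equation (13) is $SO(4)$-invariant. It therefore reduces to a linear system of ordinary differential equations on each of the finite-dimensional isotypic components. The Cauchy data vanish, so $q=0$ and $\gamma={\cal L}_Xg_0$ away from the pole.

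The usual prolongation of Killing's equation expresses $\nabla\nabla X$ linearly in $X$ and $\nabla\gamma$. Integration along rays shows that $X$, $\nabla X$ and $\nabla\nabla X$ are bounded. Hence $X$ extends across the pole, and the same identity makes the extension smooth. Finally $DX=\beta\gamma=0$, so $X=0$ by (10). ∎

### c) The limiting problem

Let $A$ be left-invariant and tracefree, with $|A|^2=6$. Its eigenvalues lie in $[-2,2]$, and cannot include both endpoints. Hence, for at least one sign $\eta=\pm1$,
$$T=2h_0-\eta A$$
is positive definite. Fix such a sign.

Let $H$ be the four-dimensional space of first spherical harmonics. Each $\phi\in H$ satisfies $\nabla^2\phi=-\phi h_0$, so $\nabla\phi$ is a conformal Killing field.

**Lemma 3.** *Let $\gamma$ be a smooth solution of the linearized Einstein equations on the hemisphere with $\beta\gamma=0$, and let $\phi\in H$. Suppose that*
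$$(\gamma^T)^\circ=\nabla_{\nabla\phi}A,\qquad T\cdot K'=0,\qquad{\rm tr}\,\gamma^T\perp H .$$
*Then $\phi=0$ and $\gamma=0$.*

*Proof.* Choose the $e_i$ to diagonalize $T$, with eigenvalues $0<t_1\le t_2\le t_3\le4$. They sum to $6$, so $t_1+t_2\ge2$. The $e_i$ are Killing fields with geodesic orbits, so
$$Jf:=T\cdot(\nabla^2f+fh_0)=\sum_it_i\,e_i^2f+6f$$
is self-adjoint.

We claim that $\ker J=H$. The operator $J$ preserves the harmonics of each degree $l$. It equals $6$ for $l=0$. It vanishes for $l=1$, where $e_i^2=-1$. For $l\ge2$, use $-\sum e_i^2=l(l+2)$ and $-e_1^2\le l^2$ to obtain
$$-\sum_it_ie_i^2\ \ge\ t_1\,l(l+2)+2l\,(t_2-t_1)\ =\ t_1l^2+2t_2l\ \ge\ 4(t_1+t_2)\ \ge\ 8 .$$
This proves the claim.

We next compute the TT part of $\gamma^T$. The tensor $A$ is a constant combination of squares of unit Killing fields. It is therefore TT and satisfies $\nabla_{(i}A_{jk)}=0$. Commuting derivatives gives $\nabla^i\nabla_kA_{ij}=3A_{kj}$, and the divergence of the previous identity then gives $\nabla^*\nabla A=6A$. Put
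$$U=\phi A,\qquad W=\nabla_{\nabla\phi}A,\qquad Z=A(\nabla\phi,\cdot\,).$$
The identities just listed give
$${\rm div}\,U=Z,\qquad{\rm div}\,W=3Z,\qquad{\cal L}_Zh_0=-2U-W,\qquad\nabla^*\nabla U=9U-2W .\tag{15}$$
Thus $C=3U-W$ is TT, and
$$U=\tfrac15C-\tfrac15{\cal L}_Zh_0,\qquad W=-\tfrac25C-\tfrac35{\cal L}_Zh_0 .$$

On the round sphere, $\nabla^*\nabla$ commutes with the projection onto TT tensors. Projecting the last identity in (15) gives $\nabla^*\nabla C=13\,C$, so $C$ has $n=4$. The TT part of $\gamma^T$ is $-\frac25C$. Parts (i) and (ii) of Lemma 2 now give
$$K'=-\tfrac34C+\nabla^2f+fh_0 .$$

Since $|A|^2$ is constant, $A\cdot W=0$ and $A\cdot C=18\phi$. The condition $T\cdot K'=0$ therefore becomes
$$Jf=-\tfrac{27}2\,\eta\,\phi .$$
The right side lies in $\ker J$ and the left side is orthogonal to it. Hence $\phi=0$ and $f\in H$, so $K'=0$.

It follows that $\gamma^T=uh_0$ for some function $u$. The constraint $0=R'=-2(\Delta+3)u$ puts $u$ in $H$, while $u\perp H$ by hypothesis. Thus $\gamma^T=0$, and Lemma 2(iii) gives $\gamma=0$. ∎

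### d) Proof of Theorem 2

*The first-order solution.* The tensor $A$ has $n=3$. By (14), $\sin^2\!\theta\,F_3A$ is a smooth function of $\rho^2$ times $\rho^4A$. It is smooth at the pole, because the forms $\rho^2e^i$ are smooth on $\mathbb R^4$. It is tracefree and divergence-free, and $q=F_3A$ solves (13). The remaining linearized equations involve only the trace and divergence of $q$, and so hold trivially.

Let $X$ solve $DX=0$, with boundary value $-\frac43\eta\,\partial_\theta$, and put
$$\gamma_0=\sin^2\!\theta\,F_3A+{\cal L}_Xg_0 .$$
A normal displacement $f$ of the equator has $\gamma^T=0$ and $K'=-\nabla^2f-fh_0$. Hence $L\gamma_0=0$, $\beta\gamma_0=0$, and
$$\gamma_0^T=A,\qquad K'=\tfrac43(A+\eta h_0),\qquad P'=\tfrac43\eta\,T,\qquad P'\cdot K'=0 .\tag{16}$$

*The rescaled equations.* For $\phi\in H$, let $\psi_\phi$ be the time-one flow of $\nabla\phi$. Write $\psi_\phi^*h_0=\Omega^2h_0$ and $s_\phi=\Omega^{-2}\psi_\phi^*s$, so that
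$$\psi_\phi^*[h_0+\epsilon s]=[h_0+\epsilon s_\phi].$$
The map $(\phi,s)\mapsto s_\phi$ is $C^1$ from $H\times C^{k+2}$ to $C^{k,\alpha}$. Its $\phi$-derivative at $(0,A)$ is
$${\cal L}_{\nabla\phi}A+2\phi A=\nabla_{\nabla\phi}A .$$

Put $g=g_0+\epsilon\gamma$ and $u=\frac13{\rm tr}\,\gamma^T$. Take the gauge and the boundary traces relative to $g_0$, and let $\Pi$ be the orthogonal projection onto $H$. Define
$$\Phi(\epsilon,s;\gamma,\phi)=\left(\frac{E(g)}\epsilon,\ \ \beta\gamma|_\Sigma,\ \ (\gamma^T)^\circ-(1+\epsilon u)s_\phi,\ \ \frac{Q(g)}{\epsilon^2},\ \ \Pi u\right).\tag{17}$$
Both $E$ and $K$ vanish at $g_0$. By Taylor's formula, $E(g)/\epsilon$ and $K(g)/\epsilon$ extend smoothly to $\epsilon=0$. So does $Q(g)/\epsilon^2$, since $Q$ is quadratic in $K$. Thus $\Phi$ is a $C^1$ map into the product of $H$ with the target space of Lemma 1.

By (16), $\Phi(0,A;\gamma_0,0)=0$. The derivative in $(\gamma,\phi)$ at this point is
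$$(\gamma,\phi)\mapsto\Big(L\gamma,\ \ \beta\gamma|_\Sigma,\ \ (\gamma^T)^\circ-\nabla_{\nabla\phi}A,\ \ \tfrac83\eta\,T\cdot K',\ \ \Pi u\Big).\tag{18}$$
Since $T$ is definite, this is an elliptic operator (11) with four extra unknowns and four extra conditions. Its index is therefore zero. Any element of its kernel is smooth and, by (9) and (10), satisfies the hypotheses of Lemma 3. Hence (18) is invertible.

*Existence.* The implicit function theorem gives a zero $(\gamma,\phi)$ of $\Phi$ near $(\gamma_0,0)$ for every $(\epsilon,s)$ near $(0,A)$. For $\epsilon>0$, the tensor $P/\epsilon$ is close to $\frac43\eta T$, and so is definite. With $\phi$ held fixed, the first four equations form an elliptic problem with smooth data, since their linearization is close to that in (18). Hence $g$ is smooth, and by (9) it is a cap. Its boundary metric is
$$h=(1+\epsilon u)(h_0+\epsilon s_\phi).$$
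Pulling back by an extension of $\psi_\phi^{-1}$ to the ball gives the required conformal class.

*Nondegeneracy.* The first two requirements follow from (5) and (10). For the third, let $\zeta$ be a linearized Einstein solution at $g$ with $\beta_g\zeta=0$, preserving $[h]$ and $Q$. It is smooth by Lemma 1.

Varying $\phi$ in a direction $\chi\in H$ changes $\psi_\phi^*[h_0+\epsilon s]=[h]$ by its Lie derivative along a vector field $Y_\chi$. This field is linear in $\chi$ and close to $\nabla\chi$. The map $\chi\mapsto\Pi\,{\rm tr}\,{\cal L}_{Y_\chi}h$ is therefore close to multiplication by $-6$, and we can choose $\chi$ so that
$$\Pi\,{\rm tr}\big(\zeta^T+{\cal L}_{Y_\chi}h\big)=0 .$$
Next solve $\beta_{g_0}(\zeta+{\cal L}_Xg)=0$ with $X|_\Sigma=Y_\chi$. This is possible because the operator acting on $X$ is close to $D_{g_0}$.

The pair $\big(\epsilon^{-1}(\zeta+{\cal L}_Xg),\chi\big)$ lies in the kernel of the $(\gamma,\phi)$-derivative of $\Phi$. That derivative is close to (18), and so is invertible. Hence $\chi=0$ and $\zeta=-{\cal L}_Xg$, with $X|_\Sigma=0$. Now $\beta_g\zeta=0$ gives $D_gX=0$, so $\zeta=0$.

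*Conclusion.* The allowed tensors $A$ form a compact set, so one $\delta$ serves for all of them. The Cauchy data are within $O(\epsilon)$ of $(h_0,0)$. After decreasing $\delta$, the stability of de Sitter space gives the statements about the Lorentzian region. ∎

If $A$ has three distinct eigenvalues, both signs $\eta$ are allowed. By (16), sufficiently small $\epsilon$ and $s-A$ then give both an initially expanding and an initially contracting solution.

### e) Proof of Theorem 3

Rescale $\rho$ so that all the $g_w$ are defined on the unit ball, where they depend analytically on $w$. Use the orthonormal frames of $h_w$ to identify the spaces of boundary tensors.

Let ${\cal A}_w$ be the linearization of (12) at $\hat g=g_w$, with its last component divided by $1-w$. By (8), this family extends analytically through $w=1$. There its last component is a positive multiple of $T\cdot K'$, with
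$$T={\rm diag}(1,1,4),\qquad A={\rm diag}(1,1,-2),\qquad\eta=1 .$$
By Lemma 1, ${\cal A}_w$ is Fredholm of index zero throughout $(0,4)$.

We claim that ${\cal A}_w$ is injective for $w\ne1$ close to $1$. Let $\gamma$ be in its kernel. By (9) and (10), it solves the linearized Einstein equations. Its boundary value is $\gamma^T=uh_w$, and linearizing (3) gives
$$-2(\Delta_{h_w}+3)u=R'=Q'=0 .$$
By (7), the eigenvalues of $-\Delta_{h_w}$ are
$$\frac3{4-x}\Big(l(l+2)-j^2+\frac{j^2}x\Big),\qquad j=-l,\,-l+2,\dots,l .$$
For $l=0$ the bracket vanishes. For $l=1$ it exceeds $4-x$ by $(x-1)^2/x>0$. For $l\ge2$ it is at least $2l>4-x$. Thus $3$ is not an eigenvalue, and $\gamma^T=0$.

If the claim failed, there would be $w_i\to1$, with $w_i\neq1$, and kernel elements $\gamma_i$ of unit $C^{k,\alpha}$ norm. These satisfy $\gamma_i^T=0$ and ${\cal A}_1\gamma_i\to0$. Since ${\cal A}_1$ is Fredholm, a subsequence converges to a nonzero $\gamma\in\ker{\cal A}_1$ with $\gamma^T=0$. This contradicts Lemma 3 with $\phi=0$, and proves the claim.

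An analytic family of Fredholm operators on an interval, invertible at one point, is invertible outside a set with no accumulation point in that interval. This applies to ${\cal A}_w$. By (10), it also applies to the Dirichlet problem for $D_{g_w}$. Outside the two exceptional sets and $w=1$, the cap $g_w$ is nondegenerate. The last assertion follows from Theorem 1 and Section 2b. ∎

## 4. DISCUSSION

We have shown that the variational equations of [1] have global solutions depending on arbitrary functions. Near a nondegenerate cap, the conformal geometry of $\Sigma$ determines the whole spacetime. Two free functions on $\Sigma$ thus replace the four of the Lorentzian Cauchy problem. The choice of junction condition makes a large difference: near de Sitter space, the strong condition allows one spacetime and the weak condition allows an infinite-dimensional family.

The closest earlier work is as follows. Ellis and coworkers constructed Robertson–Walker and spherically symmetric solutions with weak signature change [17]. Carfora and Ellis [5] studied the constraints on $\Sigma$ without symmetry and showed that $K$ need not vanish. Local existence for analytic data is due to Kossowski and Kriele [7] in the strong case and to Kriele [4] in the weak case. Theorems 2 and 3 construct the entire Euclidean region and dispense with analyticity. The metrics (6) are not new, and are familiar as no-boundary saddle points [18].

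Several of the tools also have antecedents. Anderson [13] proved that prescribing $[h]$ and ${\rm tr}K$ gives an elliptic problem of index zero, which is the case $P_*=h$ of Lemma 1. The importance of a definite $P$ for the Euclidean Dirichlet problem is explained by Witten and by An and Anderson [19]. For hypersurfaces with $Q=0$ in flat space, the rank criterion for ellipticity is due to Hounie and Leite [20]. Using the conformal group to absorb first harmonics is standard in the problem of prescribing scalar curvature [21]. None of these results gives invertibility in the present setting, where $\Sigma$ is never strictly convex and $P$ vanishes at the hemisphere. That is supplied by Lemma 3 and the rescaling (17).

The existence results are perturbative about homogeneous caps, although those of Theorem 3 may be very far from round. Theorem 2 covers an open cone with vertex $[h_0]$, not a full neighborhood, and we have not determined the exceptional set in Theorem 3. Caps on which $\det K$ vanishes somewhere lead, by Theorem 1, to a non-elliptic problem, which remains open.
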